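\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{remark}
\newtheorem*{Example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{Harmonicity and energy minimality of complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

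\keywords{Harmonic section; Hermitian metric; balanced metric; Lee form;
normal almost contact metric structure}
\subjclass[2020]{Primary: 53C15; Secondary: 53C43, 53C55, 53D15, 58E20}

\begin{abstract}
We prove that the complex structure of any compact complex manifold of
dimension at least three is a harmonic section of the twistor bundle for a
$C^0$-dense set of Hermitian metrics. These metrics can be chosen so that it
is, up to sign, the only orthogonal almost complex structure of least energy.
A compact complex surface has such a metric exactly when it has a locally
conformally K\"ahler one. We deduce the existence of normal almost contact
metric structures of least energy on the flat circle bundles over all these
manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The orthogonal almost complex structures of a closed Riemannian manifold
$(N,g)$ can be ranked by their energy
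\[
E_g(J)=\int_N|\nabla J|^2\,dv_g ,
\]
which is a multiple of the vertical energy of the corresponding section of the
twistor bundle. The critical points are called \emph{harmonic}. They are the
solutions of \cite{Woo}
\begin{equation}\label{hse}\tag{HSE}
[\nabla^*\nabla J,J]=0 .
\end{equation}

There is a parallel theory for almost contact metric structures \cite{VW}.
Benyounes, Levasseur, Loubeau and Vergara-Diaz \cite[Theorem~4.1]{BLLV} show
that the normal structure on the total space of a Morimoto submersion is
harmonic exactly when the complex structure of the base solves \eqref{hse} and
the Reeb field solves one more equation. They obtain their examples from
K\"ahler metrics on flag manifolds, and ask how far the K\"ahler hypothesis
can be weakened \cite[\S6]{BLLV}. Behind this lies a general question. Which
complex structures are harmonic for some Hermitian metric, and which ones are
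singled out by the energy, as its minimum?

The known answers rest on special metrics or on symmetry. Balanced and locally
conformally K\"ahler structures are harmonic \cite{Woo,GM}, but the existence
of such metrics is obstructed \cite{Mic,Bel}. Calabi--Eckmann structures
\cite{Woo} and products of Sasakian manifolds \cite{AT} give further examples.
Non-K\"ahler minimisers were found in \cite{BHS}, under assumptions on the
Weyl tensor. The existence results of \cite{HL,FL} are of another kind: the
metric is given and $J$ is the unknown. In the theorem of Eells and Ferreira
\cite{EF} for harmonic maps, the metric is free but the map must also be
allowed to move.

Here the integrable structure $J$ is prescribed and only the metric varies.
From complex dimension three on, there turns out to be no obstruction at all.

\begin{mainthm}\label{thmA}
Let $(N,J)$ be a compact complex manifold of complex dimension $n\ge3$. Let
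$g$ be a Hermitian metric and $\varepsilon>0$. There exists a Hermitian metric
$g'$ on $(N,J)$, with $(1-\varepsilon)g\le g'\le(1+\varepsilon)g$, such that:

{\rm (1)} $J$ is harmonic for $g'$, and $g'$ is balanced outside a set of
volume less than $\varepsilon$;

{\rm (2)} $E_{g'}(J')>E_{g'}(J)$ for every $g'$-orthogonal almost complex
structure $J'\ne\pm J$.
\end{mainthm}

In (2), $J'$ need not be integrable or homotopic to $J$. The bound on the
dimension is sharp.

\begin{mainthm}\label{thmB}
For a compact complex surface $(N,J)$, the following are equivalent:

{\rm (i)} $J$ is harmonic for some Hermitian metric;

{\rm (ii)} $\pm J$ are the only minimisers of $E_g$ for some Hermitian
metric $g$;

{\rm (iii)} $(N,J)$ has a locally conformally K\"ahler metric.
\end{mainthm}

The equivalence of (i) and (iii) is essentially known, cf.~\cite{DHM}. By a
theorem of Belgun \cite{Bel}, (iii) fails for some Inoue surfaces.

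Going back to odd dimensions, we obtain the following.

\begin{mainthm}\label{thmC}
Let $(N,J)$ be a compact complex manifold of dimension at least three, or a
compact locally conformally K\"ahler surface. There is a Hermitian metric $g$
on $N$ with the following property. On every principal circle bundle
$\pi:M\to N$ with a flat connection $\eta$, the normal structure
$(\theta,\xi,\eta)$ of Morimoto has least energy among all almost contact
structures compatible with $\pi^*g+\eta\otimes\eta$. It is the only minimiser,
up to the signs of $\theta$ and $\xi$.
\end{mainthm}

In Section~\ref{sec2} we rewrite \eqref{hse} in terms of the fundamental form
$\omega$. The equation holds wherever $\omega^{n-1}$ is closed, and this is a
linear condition on $\omega^{n-1}$, as observed by Michelsohn \cite{Mic}.
Since $d\omega^{n-1}$ cannot be made to vanish in general, we concentrate it in
many thin tubes around circles. The key step is Section~\ref{sec3}, where we
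find exact solutions of \eqref{hse} on a tube which are balanced near its
boundary, although $d\omega^{n-1}$ has non-zero flux along it.
Section~\ref{sec4} contains the linear analysis. It uses an approximation of
divergence-free fields by loops, in the spirit of \cite{Smi}, and the cutting
off of $\partial\bar\partial$-potentials, as in \cite{FLY}. The tubes are
glued in Section~\ref{sec5}. In Section~\ref{sec6} a perturbation on a much
finer scale turns the critical point into the minimum, and
Section~\ref{sec7} deals with circle bundles.

Manifolds are connected, and metrics and structures are smooth. Endomorphisms
carry the scalar product $\ip{A}{B}=\trace(A^{t}B)$.

\section{Harmonic Hermitian structures}\label{sec2}

Let $(N,J,g)$ be a Hermitian manifold of complex dimension $n\ge2$, and set
$\omega=g(J\cdot,\cdot)$. The \emph{Lee form} $\lambda$ is defined by
\[
d\omega^{n-1}=\lambda\wedge\omega^{n-1}.
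\]
The metric is \emph{balanced} if $\lambda=0$. On a surface, it is
\emph{locally conformally K\"ahler} if $d\lambda=0$.

Let $\cT$ be the space of real forms of type $(n-1,n-1)$. At each point,
$\omega\mapsto\omega^{n-1}$ is a diffeomorphism from the cone of positive
$(1,1)$-forms onto the open cone of positive $(n-1,n-1)$-forms \cite{Mic}. A
Hermitian metric can therefore be specified by a positive element of $\cT$.

Wood's criterion for Hermitian structures \cite[Theorem~2.8]{Woo} involves the
curvature. We need a version in terms of forms, and include a proof.

\begin{prop}\label{crit}
The structure $J$ is harmonic if and only if
\begin{equation}\label{eqcrit}
\partial\bigl(\lambda^{1,0}\wedge\omega^{n-2}\bigr)=0 .
\end{equation}
This holds in particular when $\lambda\wedge\omega^{n-2}$ is closed. Moreover,
$|\nabla J|^2=2|d\omega|^2$ for any Hermitian metric.
\end{prop}

\begin{proof}
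Let $J'$ be any orthogonal almost complex structure, with form $\omega'$. Then
$\nabla\omega'$ is a one-form with values in the forms of type $(2,0)+(0,2)$.
Its component in $\Lambda^{1,0}\otimes\Lambda^{2,0}$ is a linear function of
the Nijenhuis tensor of $J'$. Its component in
$\Lambda^{0,1}\otimes\Lambda^{2,0}$ is sent isometrically to $(d\omega')^{2,1}$
by the exterior product. Hence $|\nabla J'|^2-2|d\omega'|^2$ is quadratic in
the Nijenhuis tensor, and vanishes to second order at $J$.

So $E_g$ and $2\int|d\omega'|^2$ have the same first variation at $J$. The
infinitesimal variations of $\omega$ are the real forms of type $(2,0)+(0,2)$.
Thus $J$ is harmonic if and only if $\bar\partial^*\partial\omega=0$, that is
$\partial{*}\partial\omega=0$, where $*$ is the complex linear Hodge star.

Write $\partial\omega=P+\frac1{n-1}\lambda^{1,0}\wedge\omega$, with $P$
primitive ($P=0$ if $n=2$). Weil's formulas give
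\[
*P=\frac{i}{(n-3)!}\,P\wedge\omega^{n-3},\qquad
*(\lambda^{1,0}\wedge\omega)=\frac{-i}{(n-2)!}\,\lambda^{1,0}\wedge\omega^{n-2}.
\]
Therefore
$*\partial\omega=\frac{i}{(n-2)!}\bigl(\partial(\omega^{n-2})
-\lambda^{1,0}\wedge\omega^{n-2}\bigr)$, which yields \eqref{eqcrit}. The
left-hand side of \eqref{eqcrit} is the $(n,n-2)$-component of
$d(\lambda\wedge\omega^{n-2})$.
\end{proof}

\begin{cor}\label{surf}
On a compact Hermitian surface, $J$ is harmonic if and only if $d\lambda=0$.
\end{cor}

\begin{proof}
Equation \eqref{eqcrit} says that $d\lambda$ has type $(1,1)$. Since
$d\lambda\wedge\omega=d^2\omega=0$, it is then anti-self-dual, and
$\int|d\lambda|^2=-\int d\lambda\wedge d\lambda=0$. The converse is clear.
\end{proof}

To compare energies we use a device familiar from harmonic maps into spheres,
cf.~\cite{JK}. Assume that $N$ is compact and $J$ is harmonic. Set
$\cV=-\sum_i(\nabla_{E_i}J)^2$, where $\{E_i\}$ is an orthonormal frame. This
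endomorphism is symmetric and non-negative, with trace $|\nabla J|^2$.
Differentiating $J^2=-\mathrm{Id}$ twice and using \eqref{hse}, we get
$\nabla^*\nabla J=\cV J$. For fields of skew-symmetric endomorphisms, define
\[
q(A,B)=\int\ip{\nabla A}{\nabla B}-\ip{\cV A}{B},\qquad q(A)=q(A,A).
\]
Let $\cW$ be the bundle of skew-symmetric endomorphisms orthogonal to $J$.

\begin{lem}\label{quad}
For every orthogonal almost complex structure $J'$, one has
$q(J')=E_g(J')-E_g(J)$. For every function $u$ and every section $w$ of $\cW$,
\begin{equation}\label{eqquad}
q(uJ+w)\ge\int(2n-2)|du|^2+|\nabla w|^2-3|\nabla J|^2|w|^2 .
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $\ip{\cV J'}{J'}=\trace\cV$. As $|J|^2=2n$, we
have $q(uJ)=2n\int|du|^2$. Pairing $\nabla^*\nabla J=\cV J$ with $uw$, and
using $\ip{J}{\nabla w}=-\ip{\nabla J}{w}$, we find
\[
q(uJ,w)=-2\int\ip{\nabla_{\grad u}J}{w}.
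\]
It remains to note that $4|du||\nabla J||w|\le2|du|^2+2|\nabla J|^2|w|^2$ and
$\ip{\cV w}{w}\le|\nabla J|^2|w|^2$.
\end{proof}

\section{Harmonic metrics on a tube}\label{sec3}

In Sections \ref{sec3} to \ref{sec5} we assume $n\ge3$. The \emph{tube} of
length $L$ and radius $\rho$ is
\[
Z_L(\rho)=\bigl\{(x+it,z)\in(\C/iL\Z)\times\C^{n-1}\ :\ x^2+|z|^2<\rho^2\bigr\}.
\]
Its \emph{core} is the circle $x=0$, $z=0$. We write $\omega_0$ and $dv_0$ for
the flat metric and its volume form, and we often omit $L$.

\begin{prop}\label{model}
For every small enough $\delta>0$, there is a family $\omega_{\delta,\varphi}$
of Hermitian metrics on the closure of $Z(6)$, independent of $t$ and $L$, and
depending smoothly on $\varphi$ in a neighbourhood of $0\in\R$, such that:

{\rm (1)} $J$ is harmonic for $\omega_{\delta,\varphi}$;

{\rm (2)} $d\omega_{\delta,\varphi}^{n-1}=\iota_Wdv_0$, where the vector field
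$W$ has compact support in $Z(1)$, vanishes for $\varphi=0$, and satisfies
$\int_{\{t=0\}}W=\varphi\,\partial_t$;

{\rm (3)} $\|\omega_{\delta,0}-\omega_0\|_{C^\ell}\le C_\ell\,\delta$ for every
$\ell$, where $C_\ell$ depends only on $\ell$ and $n$.
\end{prop}

\begin{proof}
\emph{Reduction to two variables.} Set $k=n-2\ge1$ and $v=\log|z|$. Let
$\sigma$ be the real one-form on $\{z\ne0\}$ such that $dv+i\sigma$ has type
$(1,0)$. Then $d\sigma$ is the pull-back of a K\"ahler form of $\C P^k$, so
$(d\sigma)^{k+1}=0$. We look for
\begin{equation}\label{ansatz}
\omega=p^{-k}\bigl(\beta_1\wedge dt+\beta_2\wedge\sigma\bigr)+p\,d\sigma ,
\end{equation}
where $p>0$ is a function and $\beta_1,\beta_2$ are one-forms on the
$(x,v)$-plane. This form has type $(1,1)$ if
\begin{equation}\label{sym}
\beta_1(\partial_v)=\beta_2(\partial_x).
\end{equation}
For a one-form $\lambda$ on the plane, expanding the powers of \eqref{ansatz}
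gives
\begin{align}
d\omega^{k+1}&=(k+1)\bigl[(d\beta_1+kp^{-k-1}\beta_1\wedge\beta_2)\wedge dt
+d\beta_2\wedge\sigma\bigr]\wedge(d\sigma)^k,\label{dT}\\
\lambda\wedge\omega^{k+1}&=(k+1)\,\lambda\wedge
(\beta_1\wedge dt+\beta_2\wedge\sigma)\wedge(d\sigma)^k,\notag\\
d(\lambda\wedge\omega^k)&=\bigl[d(p^k\lambda)+kp^{-1}\lambda\wedge\beta_2\bigr]
\wedge(d\sigma)^k.\notag
\end{align}
By Proposition~\ref{crit}, $\lambda$ is the Lee form and $J$ is harmonic as
soon as
\begin{align}
d\beta_2&=\lambda\wedge\beta_2,\label{m1}\\
d(p^k\lambda)&=kp^{-1}\beta_2\wedge\lambda,\label{m2}\\
d\beta_1&=(\lambda+kp^{-k-1}\beta_2)\wedge\beta_1.\label{m3}
\end{align}
Put $p_0=|z|^2/2$, and use $y=p_0^{k+1}/(k+1)>0$ as a coordinate instead of
$v$. The flat metric is the solution
\[
p=p_0,\qquad \beta_1=p_0^k\,dx,\qquad \beta_2=dy,\qquad \lambda=0 .
\]

\emph{Solution of \eqref{m1}.} Introduce polar coordinates by
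$x=\rho\cos\vartheta$ and $y=5+\rho\sin\vartheta$. Fix a smooth function
$\chi(\rho)$ equal to $0$ for $\rho\le2$ and to $1$ for $\rho\ge3$. Fix also a
smooth function $\nu(\vartheta)$ of integral one, supported in $(0,\pi)$. On
the annulus $1\le\rho\le4$, set
\[
B=\rho\cos\vartheta+\varphi\chi\nu,\qquad
H=1+\delta(\cos2\vartheta+\cos3\vartheta)+\tau\cos\vartheta,\qquad
\Lambda=H^{k/(k+1)} .
\]
Here $\tau=\tau(\rho)$ is determined by
\begin{equation}\label{period}
\int_0^{2\pi}HB\,d\vartheta=0 .
\end{equation}
This equation is affine in $\tau$ and reads $\pi\rho\tau=0$ when $\varphi=0$.
So, for small $\varphi$, the function $\tau$ is smooth and $O(\varphi)$.

Let $m(\rho)=\int_0^{2\pi}\Lambda B\,d\vartheta$. The function
$G=\cos2\vartheta+\cos3\vartheta$ satisfies $\int_0^{2\pi}G\cos\vartheta=0$ and
$\int_0^{2\pi}G^2\cos\vartheta=\pi$. Hence, for $\varphi=0$,
\[
m(\rho)=-\frac{\pi k}{2(k+1)^2}\,\rho\,\delta^2+O(\delta^3).
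\]
This is where $n\ge3$ is used: $m$ has no zero if $\delta>0$ is small and
$\varphi$ is small in terms of $\delta$. We can then define
\[
\lambda=\frac{\varphi\chi'}{m}\,\Lambda\,d\rho,\qquad
\beta_2=dy+\varphi\chi\nu\,d\vartheta
+\varphi\chi'\Bigl(\int_0^\vartheta\bigl(\nu-\Lambda B/m\bigr)\Bigr)d\rho .
\]
The last integral is $2\pi$-periodic, by the definition of $m$. Both forms are
smooth on the whole half-plane, and $\lambda$ is supported in $2\le\rho\le3$.
Since $\beta_2(\partial_\vartheta)=B$, both sides of \eqref{m1} equal
$\varphi\chi'm^{-1}\Lambda B\,d\rho\wedge d\vartheta$. In particular
\begin{equation}\label{flux}
\int d\beta_2=\varphi .
\end{equation}

\emph{Solution of \eqref{m2}.} It is enough to have
$\partial_\vartheta(p^k\Lambda)=kB\Lambda/p$ for $2\le\rho\le3$. As
$(p^k\Lambda)^{(k+1)/k}=p^{k+1}H$, this is equivalent to
$\partial_\vartheta(p^{k+1}H)=(k+1)HB$. A solution is
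\[
p^{k+1}=\frac{k+1}{H}\Bigl(5+\int_0^\vartheta HB\Bigr).
\]
It is periodic by \eqref{period}, and it gives $p=p_0$ when
$\delta=\varphi=0$. Using a fixed cut-off function of $\rho$, we interpolate
between this value of $p$ on $2\le\rho\le3$ and $p_0$ outside $1<\rho<4$.

\emph{Solution of \eqref{m3}.} The component $\beta_1(\partial_y)$ is imposed
by \eqref{sym}. Then \eqref{m3} is a linear ordinary differential equation in
$y$ for $\beta_1(\partial_x)$, with $x$ as a parameter. For $y\le1$ all its
coefficients are those of the flat metric, and we take the solution equal to
$p_0^k$ there.

\emph{Conclusion.} The form \eqref{ansatz} equals $\omega_0$ for $y\le1$, so it
extends smoothly across $z=0$. For fixed $\delta$ it is smooth in $\varphi$.
When $\varphi=0$, we have $\lambda=0$, $\beta_2=dy$ and $\tau=0$. The form then
depends smoothly on $\delta$ up to $\delta=0$, where it equals $\omega_0$.
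Hence it is positive on any given bounded set when the parameters are small,
and (3) holds there.

After a fixed homothety, $\lambda$ is supported in $Z(1)$. The field $W$ is
divergence-free and independent of $t$. Its part tangent to $\{t=0\}$ is thus
divergence-free with compact support, and has zero integral. By \eqref{dT} and
\eqref{flux}, the integral of $dt(W)$ is $c\varphi$, for a constant $c\ne0$
depending only on $n$. Renaming the parameter gives (2).
\end{proof}

\section{Concentration along circles}\label{sec4}

Let $N$ be a compact complex manifold with a fixed Hermitian metric.

\begin{lem}\label{inverse}
There are a pseudodifferential operator $Q$ of order $-1$, from real
$(2n-1)$-forms to $\cT$, and a smoothing operator $F$ of finite rank, such that
\[
b=dQb+Fb\quad\text{for every closed $b$},\qquad F(d\cT)=0 .
\]
\end{lem}

\begin{proof}
Let $G,G_\partial$ be the Green operators of $d$ and $\partial$, and let
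$\mathcal H,\mathcal H_\partial$ be the harmonic projections. Set
$\beta=d^*Gb$ and $\gamma=\partial^*G_\partial\beta^{n,n-2}$. A form of type
$(n,n-2)$ is always $\partial$-closed, so
$\beta^{n,n-2}=\partial\gamma+\mathcal H_\partial\beta^{n,n-2}$. The operator
\[
Q_0b=\beta^{n-1,n-1}-\bar\partial\gamma-\partial\bar\gamma
\]
has order $-1$. For closed $b$,
\[
b-dQ_0b=\mathcal Hb+2\operatorname{Re}d\mathcal H_\partial\beta^{n,n-2}=:F_0b ,
\]
and $F_0$ is smoothing of finite rank. Since $F_0(d\cT)\subset d\cT$, there is
a linear map $R$ from the range of $F_0$ to $\cT$ such that $dR=\mathrm{Id}$ on
$F_0(d\cT)$. Take $Q=Q_0+RF_0$ and $F=F_0-dRF_0$.
\end{proof}

We endow the space of closed $(2n-1)$-forms with the norm
\[
\|b\|_*=\|Qb\|_{C^0}+\|Fb\|_{C^0}.
\]
The operator $Q$ maps $L^p$ to $W^{1,p}$, which embeds compactly in $C^0$ for
$2n<p<\infty$. Therefore, for such $p$,
\begin{equation}\label{weak}
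\text{if $b_j$ is bounded in $L^p$ and tends weakly to $b$, then
$\|b_j-b\|_*\to0$.}
\end{equation}

\begin{defn}
A $(2n-1)$-form $b$ is a \emph{circle form} if there are an open set
$D\subset\R^{2n-1}$, an orientation-preserving embedding
$\Phi:\bbS^1\times D\to N$ and a function $f\in C_c^\infty(D)$ such that
$\Phi^*b=f(a)\,da_1\wedge\dots\wedge da_{2n-1}$, and $b$ vanishes outside the
image of $\Phi$.
\end{defn}

Such a form is closed. If $c_a$ denotes the circle $\Phi(\cdot,a)$, then for
every one-form $\alpha$,
\begin{equation}\label{pairing}
\int_N\alpha\wedge b=\int_Df(a)\Bigl(\int_{c_a}\alpha\Bigr)da .
\end{equation}
The set $D$ need not be connected. So finitely many circle forms with disjoint
supports can be described by a single $\Phi$, and their linear combinations are
circle forms.

\begin{lem}\label{circles}
For the norm $\|\cdot\|_*$:

{\rm (1)} finite sums of circle forms are dense in the closed $(2n-1)$-forms;

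{\rm (2)} any circle forms $b_1,\dots,b_m$ can be approximated by circle forms
with pairwise disjoint supports, described by a real-analytic $\Phi$.
\end{lem}

\begin{proof}
(1) The space $H_1(N,\R)$ is spanned by embedded circles, and these have
trivial normal bundles. By Poincar\'e duality, it is enough to treat exact
forms.

In a chart with coordinates $(x',x'')\in\R^2\times\R^{2n-2}$, take a bump
function $\psi$ of integral one which depends only on $(|x'|,x'')$ and is
independent of $x'$ near $x'=0$. Then $d(\psi\,dx'')$ is a circle form. Use a
partition of unity, mollify, and take Riemann sums. This shows that every
$(2n-2)$-form is a $C^1$-limit of linear combinations of translates and dilates
of such forms $\psi\,dx''$, for the various orderings of the coordinates. The
claim follows from \eqref{weak}.

(2) We argue by induction on $m$. We may assume that $b_1,\dots,b_{m-1}$ have
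disjoint supports and are given by $\Phi$ and $f_1,\dots,f_{m-1}$. For small
$s>0$, let $A_s$ be the set of points of $s\Z^{2n-1}$ lying in the support of
one of these functions. Let $\psi$ be a bump function of integral one supported
in the open ball $B(0,1/8)$ of $\R^{2n-1}$. Replace $f_i$ by
\[
\sum_{a\in A_s}f_i(a)\,\psi\bigl((\,\cdot-a)/s\bigr).
\]
The resulting forms have disjoint supports, and they tend to the $b_i$ as
$s\to0$, by \eqref{weak}.

Fix a smooth radial self-map of $\R^{2n-1}$ which vanishes on $\bar B(0,1/8)$,
is the identity outside $B(0,1/4)$, and restricts to a diffeomorphism from the
complement of $\bar B(0,1/8)$ onto the complement of $0$. Scale it by $s$ and
apply it around each $a\in A_s$. We obtain a map $R_s:N\to N$ which collapses
each set $\Phi(\bbS^1\times\bar B(a,s/8))$ onto $c_a$. The maps $R_s$ are
uniformly Lipschitz and move points by $O(s)$. Thus $R_s^*b_m$ is bounded and,
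by the homotopy formula, $R_s^*b_m-b_m$ is the differential of a form of size
$O(s)$. By \eqref{weak}, $R_s^*b_m\to b_m$.

Now fix $s$. Within the support of $b_m$, the circles which meet some $c_a$,
$a\in A_s$, have parameters in a compact null subset of $\R^{2n-1}$. Cutting
off the density of $b_m$ near this set changes $R_s^*b_m$ arbitrarily little in
$L^p$. Once this is done, $R_s^*b_m$ is a circle form whose support avoids the
collapsed sets. This completes the induction.

Finally, $\Phi$ can be approximated in $C^1$, on compact sets, by real-analytic
embeddings \cite{Gra}. This changes the forms arbitrarily little in $C^0$.
\end{proof}

The last lemma cuts off closed forms on a tube, with bounds independent of its
length.

\begin{lem}\label{cutoff}
There are constants $\ell$ and $C$, depending only on $n$, with the following
property. If $L\ge10$ and $S$ is a closed real $(n-1,n-1)$-form on $Z_L(4)$,
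there is another such form $S'$ with
\[
S'=0\ \text{on }Z_L(2),\qquad S'=S\ \text{outside }Z_L(3),\qquad
\|S'\|_{C^1}\le C\|S\|_{C^\ell}.
\]
\end{lem}

\begin{proof}
On a convex open subset of $\C^n$, the Poincar\'e and Dolbeault lemmas have two
classical consequences for real forms of type $(j,j)$, $j\ge1$,
cf.~\cite{Sch}. A closed one is $\ddb$ of a real form, and a
$\partial\bar\partial$-closed one can be written
$\partial u+\bar\partial\bar u$. By the open mapping theorem for Fr\'echet
spaces, in both cases the solution can be chosen so that any prescribed
$C^\infty$-seminorm of it is bounded by a fixed seminorm of the data.

Choose cyclically ordered points $t_i\in\R/L\Z$, with gaps between $2$ and $3$.
Let $U_i\subset Z_L(4)$ be the set $|t-t_i|<2$. Let
$V_i\subset U_i\cap U_{i+1}$ be the set where $t$ is within $1/2$ of the
midpoint of $[t_i,t_{i+1}]$. These are translates of two fixed convex sets.
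Since $n-2\ge1$, we can write
\[
S=\ddb\zeta_i\ \text{on }U_i,\qquad
\zeta_{i+1}-\zeta_i=\partial u_i+\bar\partial\bar u_i\ \text{on }V_i .
\]
Let $\chi_i(t)$ be a translate of a fixed function which passes from $0$ to $1$
in the middle half of $V_i$. The form
$\zeta_i+\partial(\chi_iu_i)+\bar\partial(\chi_i\bar u_i)$ joins $\zeta_i$ to
$\zeta_{i+1}$ across $V_i$. We obtain a real form $\zeta$ on $Z_L(4)$ with
$\ddb\zeta=S$ and $\|\zeta\|_{C^3(Z_L(3))}\le C\|S\|_{C^\ell}$. Take
$S'=S-\ddb(\psi\zeta)$, where $\psi(x,z)$ is a fixed function equal to $1$ on
$Z(2)$ and supported in $Z(3)$.
\end{proof}

\section{Harmonic metrics on a compact complex manifold}\label{sec5}

\begin{prop}\label{glue}
Let $(N,J)$ be a compact complex manifold of dimension $n\ge3$, and let
$\varepsilon>0$. Every Hermitian metric is a $C^0$-limit of Hermitian metrics
$g'$ for which $J$ is harmonic. Moreover, for each such $g'$ there are $r>0$
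and finitely many disjoint holomorphically embedded tubes $Z_{L_a}(6r)$, with
$L_a\ge10r$ and total volume less than $\varepsilon$, such that:

{\rm (1)} the Lee form of $g'$ has compact support in the union of the
$Z_{L_a}(r)$;

{\rm (2)} if $K$ is the closure of the union of the $Z_{L_a}(5r)$, every
non-zero $u\in W^{1,2}(N)$ vanishing outside $K$ satisfies
$\int|du|^2>3\int|\nabla J|^2u^2$ for $g'$.
\end{prop}

\begin{proof}
We may assume that the given metric $\omega$ is real-analytic. Set
$T=\omega^{n-1}$ and fix a small $\delta>0$.

\emph{Choice of the circles.} By Lemma~\ref{circles}~(1), there are circle
forms $e_1,\dots,e_m$ such that the $Fe_i$ form a basis of the image under $F$
of the closed forms. Approximate $dT$ by a sum of circle forms, and apply
Lemma~\ref{circles}~(2) to its terms together with the $e_i$. For a good enough
approximation, the new $Fe_i$ still form a basis. As $F(dT)=0$, we can cancel
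the image of the sum under $F$ by adding small multiples of the $e_i$. We thus
obtain circle forms $b,e_1,\dots,e_m$, described by one real-analytic $\Phi$,
with
\[
Fb=0,\qquad\|b-dT\|_*<\delta .
\]
For $\mu$ in the closed unit ball of $\R^m$, let $f_\mu$ be the density of
$b+\sum\mu_ie_i$. All these densities are supported in a compact set
$D_0\subset D$.

\emph{Holomorphic coordinates.} For $a\in D_0$, parametrise $c_a$ by arc
length, and call its length $L_a$. Complex vector bundles over a circle are
trivial. So we can complete $\dot c_a$ to a real-analytic unitary frame
$(\dot c_a,E_2,\dots,E_n)$, depending analytically on $a$ in each member of a
finite cover of $D_0$ by balls. The map
\[
(it,z)\longmapsto\exp_{c_a(t)}\Bigl(\sum_{j}z_jE_j(t)\Bigr),
\qquad z\in\R^{n-1}\ \text{small},
\]
is real-analytic. It extends to a holomorphic embedding
$\Psi_a:Z_{L_a}(r_0)\to N$, with $\Psi_a^*\omega=\omega_0$ along the core. By
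compactness, $r_0$ and the bounds on the derivatives of $\Psi_a$ and
$\Psi_a^{-1}$ can be taken independent of $a$.

Let $s>0$ be small and let $a$ range over $D_0\cap s\Z^{2n-1}$. Set
$r=\kappa s$, where $\kappa>0$ is a constant so small that the tubes
$\Psi_a(Z_{L_a}(6r))$ are disjoint and have total volume less than
$\varepsilon/2$. We identify them with $Z_{L_a}(6r)$. From now on everything is
fixed except $s$, which tends to $0$, and $\mu$.

\emph{Insertion of the model.} If $S$ is a form on $Z_{L_a}(6r)$, let
$\widehat S$ be the form on $Z_{L_a/r}(6)$ whose coefficients at a point
$\zeta$ are those of $S$ at $r\zeta$. Define $T_a$ on $Z_{L_a}(6r)$ by
\[
\widehat T_a=\omega_{\delta,\varphi_a}^{n-1},\qquad
\varphi_a=s^{2n-1}r^{2-2n}f_\mu(a)=O(s).
\]
Let $b_{s,\mu}$ be the sum of the forms $dT_a$, extended by zero. It is closed.
By Proposition~\ref{model}~(2), and because $\varphi_a/r$ is bounded,
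\begin{equation}\label{bounds}
\|b_{s,\mu}\|_{C^j}=O(s^{-j})\quad\text{for all }j\ge0 .
\end{equation}
Let $\alpha$ be a smooth one-form. Freezing its coefficients on the cores, and
using Proposition~\ref{model}~(2) again, we get
\[
\int_N\alpha\wedge b_{s,\mu}
=\sum_as^{2n-1}f_\mu(a)\Bigl(\int_{c_a}\alpha+O(s)\Bigr).
\]
This is a Riemann sum for \eqref{pairing}. By \eqref{weak}, $b_{s,\mu}$ tends
to $b+\sum\mu_ie_i$ for $\|\cdot\|_*$, uniformly in $\mu$. In particular, the
continuous maps $\mu\mapsto Fb_{s,\mu}$ converge uniformly to the linear
isomorphism $\mu\mapsto\sum\mu_iFe_i$. By Brouwer's theorem they have zeros
$\mu_s\to0$. Write $b_s=b_{s,\mu_s}$ and set
\[
T_s=T+Q(b-dT)+Q(b_s-b).
\]
Lemma~\ref{inverse} gives $dT_s=b_s$. Hence $S_a=T_s-T_a$ is closed on
$Z_{L_a}(6r)$.

\emph{Estimate of the error.} Let $\ell$ be as in Lemma~\ref{cutoff}. We claim
that, for small $s$,
\begin{equation}\label{error}
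\|\widehat S_a\|_{C^\ell}\le C\delta ,
\end{equation}
where, from here on, $C$ depends only on $n$. There are four contributions.

-- The form $\widehat T_a-\omega_0^{n-1}$ has $C^\ell$-norm at most
$C\delta+O(s)$, by Proposition~\ref{model}~(3).

-- The form $\widehat T-\omega_0^{n-1}$ has $C^\ell$-norm $O(s)$, by the choice
of $\Psi_a$.

-- The form $Q(b-dT)$ is smooth, independent of $s$, and of size less than
$\delta$. After rescaling, its derivatives are $O(s)$.

-- The form $Q(b_s-b)$ tends to $0$ uniformly. For $j\ge1$, the Schauder
estimates and \eqref{bounds} bound its $C^j$-norm by a multiple of
$\|b_s-b\|_{C^{j-1,1/2}}=O(s^{1/2-j})$. After rescaling, its derivatives are
$O(s^{1/2})$.

\noindent This proves \eqref{error}.

\emph{Gluing.} Apply Lemma~\ref{cutoff} to $\widehat S_a$ and scale back, to
get forms $S_a'$. Define $T'=T_a+S_a'$ on $Z_{L_a}(4r)$, and $T'=T_s$
elsewhere. This form is smooth, $dT'=b_s$ and $\|T'-T\|_{C^0}\le C\delta$. For
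small $\delta$ it is positive, so it defines a Hermitian metric $g'$, as close
as we wish to the given one.

On $Z_{L_a}(2r)$, the metric $g'$ is homothetic to
$\omega_{\delta,\varphi_a}$. Outside a compact subset of the union of the
$Z_{L_a}(r)$, it is balanced. Hence \eqref{eqcrit} holds everywhere, and so
does (1).

Finally, $\|\widehat{T'}-\omega_0^{n-1}\|_{C^1}\le C\delta$ on each rescaled
tube, so $|\nabla J|\le C\delta/r$ on $K$. For $u$ as in (2), the Poincar\'e
inequality on the cross-sections gives $\int u^2\le Cr^2\int|du|^2$. Thus (2)
holds for small $\delta$.
\end{proof}

\section{Structures of least energy}\label{sec6}

In view of Lemma~\ref{quad}, we want every section of $\cW$ to have a large
covariant derivative compared with $\nabla J$. We add many small K\"ahler
potentials to the metric. They create curvature without changing $d\omega$.

\begin{prop}\label{gap}
Let $g$ be one of the metrics produced by Proposition~\ref{glue}, or a locally
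conformally K\"ahler metric on a compact surface. Then $g$ is a $C^0$-limit of
Hermitian metrics with the same Lee form, for which $J$ is harmonic and
\begin{equation}\label{eqgap}
\int|\nabla w|^2>3\int|\nabla J|^2|w|^2
\end{equation}
for every flat Hermitian line bundle $\mathcal L$ and every non-zero section
$w$ of $(\cW\oplus TN)\otimes_\R\mathcal L$.
\end{prop}

\begin{proof}
In the case of a surface, set $K=\emptyset$. Let $f$ be a function on $\C^n$,
with compact support in the unit ball $\mathbb B$, equal to $c|z|^4$ near $0$
for some $c>0$. We can take its $C^2$-norm as small as we wish.

At the origin, the K\"ahler metric $\omega_0+\ddb f$ has constant non-zero
holomorphic sectional curvature. Its holonomy on $\mathbb B$ is therefore
$\mathrm U(n)$, and $\cW\oplus T\mathbb B$ has no non-zero parallel section. By
Rellich's theorem, all sections of this bundle satisfy
\begin{equation}\label{neumann}
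\int_{\mathbb B}|w|^2\le C\int_{\mathbb B}|\nabla w|^2 .
\end{equation}
By the Sobolev inequality, \eqref{neumann} persists, with a larger constant,
for all Hermitian metrics close enough to $\omega_0+\ddb f$ in
$W^{1,p}(\mathbb B)$, $p>2n$.

\emph{The metrics.} For a large integer $j$, choose a maximal set $X_j$ of
points lying at distance at least $3/j$ from $K$ and from each other. Around
each $x\in X_j$, take holomorphic coordinates $z_x$ centred at $x$ in which
$\omega$ is standard at $x$, with bounds independent of $x$ and $j$. The balls
$B_x=\{|z_x|<1/j\}$ are disjoint and avoid $K$. Let $f_j=j^{-2}f(jz_x)$ on
$B_x$, and $f_j=0$ elsewhere.

If $n=2$, write $\lambda=dh_x$ on $B_x$, with $h_x(x)=0$, so that
$e^{-h_x}\omega$ is K\"ahler. Set $\omega_j=\omega+e^{h_x}\ddb f_j$ on $B_x$,
and $\omega_j=\omega$ elsewhere. Then $d\omega_j=\lambda\wedge\omega_j$.

If $n\ge3$, set $\omega_j'=\omega+\ddb f_j$. Then $d\omega_j'=d\omega$, but the
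balanced condition has to be restored outside $K$. The defect is
\[
b_j=d\bigl((\omega_j')^{n-1}-\omega^{n-1}\bigr)
=\sum_{l\ge1}\binom{n-1}{l}\,d(\omega^{n-1-l})\wedge(\ddb f_j)^l .
\]
It is uniformly bounded and vanishes on $K$. Since $|df_j|=O(1/j)$, it is also
the differential of a form of size $O(1/j)$. Let $S_j=Qb_j$. As $b_j\in d\cT$,
we have $dS_j=b_j$. The operators $Q$ and $Qd$ have orders $-1$ and $0$, so for
all $1<p<\infty$,
\begin{equation}\label{Sj}
\|S_j\|_{W^{1,p}}=O(1),\qquad\|S_j\|_{L^p}=O(1/j),\qquad\|S_j\|_{C^0}\to0 .
\end{equation}
In the interior of $K$, the form $S_j$ is closed, and it tends to $0$ in
$C^\infty_{\mathrm{loc}}$ because $Q$ is pseudolocal. Modify it on the tubes by
Lemma~\ref{cutoff}, to get $S_j'$, and define $\omega_j$ by
\[
\omega_j^{n-1}=(\omega_j')^{n-1}-S_j' .
\]
Then $d\omega_j^{n-1}=d\omega^{n-1}$, and $\omega_j=\omega$ on the tubes
$Z_{L_a}(2r)$. So the Lee form is unchanged and \eqref{eqcrit} still holds. The
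first derivatives of $\omega_j-\omega_j'$ are bounded by a multiple of
$|\nabla S_j'|+j|S_j'|$. By \eqref{Sj}, $\omega_j-\omega_j'$ is bounded in
$W^{1,p}$ and tends uniformly to $0$.

In both cases $J$ is harmonic for $\omega_j$, and:

(a) $\limsup\|\omega_j-\omega\|_{C^0}\le C\|f\|_{C^2}$, with $C$ depending only
on $n$;

(b) the function $P_j=|\nabla J|^2=2|d\omega_j|^2$, computed with $\omega_j$,
is bounded in $L^p$ for all $p<\infty$;

(c) $\omega_j\to\omega$ in $C^1_{\mathrm{loc}}$ on the interior of $K$;

(d) in the coordinates $jz_x$, the metrics $j^2\omega_j$ tend to
$\omega_0+\ddb f$ in $W^{1,p}(\mathbb B)$, for $p>2n$, uniformly in $x\in X_j$.

\emph{The inequality.} It remains to prove \eqref{eqgap} for $\omega_j$, when
$f$ is fixed and $j$ is large. Suppose that it fails along a subsequence, for
flat bundles $\mathcal L_j$ and sections $w_j$ of unit $L^2$-norm. Let
$u_j=|w_j|$, fix $p>2n$, and let $p'$ be the conjugate exponent. By Kato's
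inequality and (b),
\[
\int|du_j|^2\le\int|\nabla w_j|^2\le3\int P_ju_j^2\le C\|u_j\|_{L^{2p'}}^2 .
\]
The embedding of $W^{1,2}$ in $L^{2p'}$ is compact, so the last term is at most
$\frac12\int|du_j|^2+C'$. Hence all these quantities are bounded. After
extraction, $u_j$ converges to a function $u\ne0$, weakly in $W^{1,2}$ and
strongly in $L^{2p'}$.

The bundle $\mathcal L_j$ is trivial on $B_x$. By (d) and \eqref{neumann},
\[
\sum_{x\in X_j}\int_{B_x}u_j^2\le Cj^{-2}\int|\nabla w_j|^2\longrightarrow0 .
\]
By the maximality of $X_j$, every weak limit of the indicator functions of
$\bigcup_xB_x$ is bounded below by a positive constant on $N\setminus K$.
Therefore $u=0$ outside $K$. For a surface, this is already a contradiction.
For $n\ge3$, properties (b) and (c) allow us to pass to the limit, and we get
$\int|du|^2\le3\int|\nabla J|^2u^2$ for the metric $g$. This contradicts
Proposition~\ref{glue}~(2).
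\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Take a metric $g'$ given by Proposition~\ref{gap}, and let $J'$ be a
$g'$-orthogonal almost complex structure. Write $J'=uJ+w$, with $w$ a section
of $\cW$. By Lemma~\ref{quad} and \eqref{eqgap}, $E_{g'}(J')\ge E_{g'}(J)$.
Equality forces $w=0$ and $du=0$, hence $J'=\pm J$.

Together with Proposition~\ref{glue}, this proves Theorem~\ref{thmA}. It also
proves (iii)~$\Rightarrow$~(ii) in Theorem~\ref{thmB}. The implication
(ii)~$\Rightarrow$~(i) is clear, and (i)~$\Rightarrow$~(iii) is
Corollary~\ref{surf}.
\end{proof}

\section{Normal almost contact metric structures}\label{sec7}

Up to a constant factor, the energy of an almost contact metric structure
$(\theta,\xi,\eta)$ on a closed manifold $M$ is \cite{VW}
\[
\mathcal E(\theta,\xi)=\int_M|\bar\nabla\bar J|^2+8|\nabla\xi|^2
=\int_M|\nabla\theta|^2+6|\nabla\xi|^2 .
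\]
Here $\bar J$ and $\bar\nabla$ are the complex structure and the connection
induced on $\xi^\perp$.

Let $\pi:M\to N$ be a principal circle bundle with a flat connection $\eta$.
Let $\xi$ be its fundamental vector field and $\theta$ the horizontal lift of
$J$. The structure $(\theta,\xi,\eta)$ is normal \cite{Mor}, and it is
compatible with $g_M=\pi^*g+\eta\otimes\eta$ for every Hermitian metric $g$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $g$ be a metric given by Proposition~\ref{gap}. The metric $g_M$ is locally
a product, so $\nabla\xi=0$ and $\nabla^*\nabla\theta=\cV\theta$, where $\cV$
is lifted to $M$ with $\cV\xi=0$. Define $q$ on $M$ as in Section~\ref{sec2}.
The proof of \eqref{eqquad} applies unchanged, with $\theta$ in place of $J$.

The skew-symmetric endomorphisms of $TM$ orthogonal to $\theta$ form the bundle
$\pi^*(\cW\oplus TN)$. The Fourier modes of a section of this bundle along the
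fibres are sections of $(\cW\oplus TN)\otimes\mathcal L$, for flat line bundles
$\mathcal L$. So \eqref{eqgap} holds on $M$, for each of the two summands.

Let $(\theta',\xi',\eta')$ be another almost contact structure compatible with
$g_M$. Since $\ip{\cV\theta'}{\theta'}=\trace\cV-g_M(\cV\xi',\xi')$, we have
\[
\mathcal E(\theta',\xi')-\mathcal E(\theta,\xi)
=q(\theta')+\int_M6|\nabla\xi'|^2-g_M(\cV\xi',\xi').
\]
The integral is non-negative, by \eqref{eqgap} applied to the horizontal part
of $\xi'$. By \eqref{eqquad} and \eqref{eqgap}, $q(\theta')\ge0$, with equality
only if $\theta'=\pm\theta$. In that case $\xi'=\pm\xi$.
\end{proof}

\begin{rem}
Our results concern harmonic sections; we do not treat the additional equation
for harmonic maps. If the connection is not flat, Theorem~\ref{thmA} solves the
first of the two conditions of \cite[Theorem~4.1]{BLLV}. We do not know when
the second one can be solved at the same time.
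\end{rem}

\begin{Example}
Let $S$ be one of the Inoue surfaces without a locally conformally K\"ahler
metric \cite{Bel}. By Theorem~\ref{thmB}, its complex structure is harmonic for
no Hermitian metric. By \cite[Theorem~4.1]{BLLV}, the normal structure of a
Morimoto submersion onto $S$ is then never harmonic.

The threefold $N=S\times\C P^1$ has no locally conformally K\"ahler metric,
since it contains $S$. It has no balanced metric either, because integrating
$\omega^2$ over the second factor would give a K\"ahler form on $S$.
Nevertheless, by Theorems~\ref{thmA} and~\ref{thmC}, the complex structure of
$N$ and the normal structure of $N\times\bbS^1$ have least energy for suitable
metrics.
\end{Example}

\end{document}
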